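\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\B}{\mathrm B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Brasselet number and Cayley cones}
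\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give purely combinatorial formulas for the Brasselet number and the local Euler obstruction of a non-degenerate complete intersection $Y$ in an affine toric variety. They hold for generic equations with arbitrary supports, whatever the singular locus of $Y$, with no Whitney condition on the decomposition of $Y$ by torus orbits. They also hold without genericity when that decomposition is Whitney, or when the singularity is isolated. In the last two cases both invariants depend only on the Newton polyhedra. An example shows that in general they do not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Kouchnirenko \cite{Kou} and Varchenko \cite{Var}, the Milnor number and the monodromy zeta function of a non-degenerate germ $f:(\C^n,0)\to(\C,0)$ can be read from its Newton polyhedron. It is natural to look for such formulas when $\C^n$ is replaced by a singular space $Y$.

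\medskip

On a singular space, Euler characteristics are often weighted by MacPherson's local Euler obstruction $\Eu_Y$ \cite{Mac}. This function is constant along Whitney strata, and Brasselet, L\^e and Seade showed that it can be computed recursively.

\begin{theorem}[\cite{BLS}]\label{BLS}
Let $\{V_i\}$ be a Whitney stratification of an equidimensional germ $(Y,0)\subset(\C^n,0)$, let $L$ be a generic linear form and let $B_\eps$ be a small ball around $0$. For $0<|\delta|\ll\eps\ll1$,
\[
\Eu_Y(0)=\sum_i\chi\big(V_i\cap B_\eps\cap L^{-1}(\delta)\big)\,\Eu_Y(V_i).
\]
\end{theorem}

With an arbitrary function $f$ in place of $L$, the right-hand side is the Brasselet number $\B_{f,Y}(0)$ of Dutertre and Grulha \cite{DG}. When $f$ has an isolated critical point, $\Eu_Y(0)-\B_{f,Y}(0)$ is the Euler obstruction $\Eu_{f,Y}(0)$ of $f$ \cite{BMPS}. Like the Milnor number, it counts Morse points, up to sign \cite{STV}.

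\medskip

Matsui and Takeuchi computed the Euler obstruction of a toric variety $X$ \cite{MTa} and the Euler characteristics of non-degenerate Milnor fibers on $X$ \cite{MTb}. From the latter, Dalbelo and Hartmann obtained the following result on $X^g=X\cap g^{-1}(0)$.

\begin{theorem}[{\cite[Section 3]{DH}}]\label{DH}
Let $(g,f)$ be a non-degenerate complete intersection on a normal affine toric variety $X$ with orbits $T_\Delta$. If the sets $X^g\cap T_\Delta$ form a Whitney stratification, then
\[
\B_{f,X^g}(0)=\sum_\Delta\chi_\Delta\cdot\Eu_{X^g}(X^g\cap T_\Delta),
\]
where each $\chi_\Delta$ is an explicit combination of mixed volumes.
\end{theorem}

This theorem has two limitations. The Whitney hypothesis can fail even for generic coefficients (Example \ref{ex1}). Moreover, the Euler obstructions on the right are left as unknowns.

\medskip

The later results known to us retain a hypothesis of this kind, or take a stratification as input. Dalbelo and Santana \cite{DS} treat hypersurfaces under the same Whitney hypothesis, and Dalbelo, Hartmann and Varella \cite{DHV} treat isolated determinantal singularities. Eyral and Oka \cite{EO} derive Whitney regularity from the additional condition of local tameness. Recently, Fernandes and Takeuchi \cite{FT} studied complete intersections in $\C^n$ with non-isolated singularities. Under a Thom condition, they express the Euler obstruction through Milnor fibers and the Euler obstructions of the closures of the smaller Whitney strata.

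\medskip

Here we remove both limitations. Let $Y$ be the closure of the part of $X^g$ in the dense orbit. We introduce Lagrange multipliers and regard $G=f+\sum\lambda_jg_j$ as a function on a larger toric variety $Z$, defined by the monomials of the $g_j$. Theorem \ref{main} states that
\[
\B_{f,Y}(0)=\sum_F(-1)^{\dim F-1}\vol(F)\,\Eu_Z(F),
\]
and gives a similar formula for $\Eu_Y(0)$. The sum runs over certain faces of the cone of $Z$, and $\vol(F)$ is a volume under the Newton boundary of $G$. The weights are Euler obstructions of a \emph{toric} variety, so they are combinatorial by \cite{MTa}.

The formulas hold for arbitrary supports under an explicit genericity condition. They also hold under the hypotheses of Theorem \ref{DH}, and for isolated singularities. For the remaining non-degenerate systems they hold with a correction term, and Example \ref{ex2} shows that this term can be non-zero.

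\medskip

Several ideas in the proof come from earlier work. The passage from $g$ to $G$ is the Cayley trick \cite{GKZ}. We relate $\Eu_Z$ to $\Eu_Y$ by the Fourier transform \cite{Bry,HK}. This is a relative form of Ernstr\"om's theorem on dual varieties \cite{Ern}, which was applied to $A$-discriminants in \cite{MTa}. Esterov used toric Euler obstructions to study discriminants of systems and to count critical points in the torus \cite{Es10,Es18}; see also \cite{Sel}. Our genericity condition is in the spirit of his critical complete intersections.

\medskip

Section 2 collects the facts we need on constructible functions and defines $Z$. Section 3 contains the main theorem and its proof. Section 4 gives applications to Euler obstructions and to families, and Section 5 gives two examples.

\section{Generalities: constructible functions, Brasselet number and toric varieties}

\subsection{Constructible functions and Brasselet number}

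We write $\int$ for integration with respect to the Euler characteristic. On $\C^n$ we put $\rho(x)=|x|^2$ and $B_\eps=\{\rho\le\eps\}$. For a constructible function $\varphi$ and a polynomial $f$ with $f(0)=0$, let
\[
\psi_f(\varphi)=\int_{B_\eps\cap f^{-1}(\delta)}\varphi,\qquad 0<|\delta|\ll\eps\ll1 .
\]
Then $\B_{f,Y}(0)=\psi_f(\Eu_Y)$. Recall also that $\varphi(0)=\int_{B_\eps}\varphi$ for small $\eps$.

Let $P$ be a complex manifold. For an irreducible subvariety $W\subset P$, let $T^*_W\subset T^*P$ be the closure of the conormal bundle of $W_{\rm reg}$. The characteristic cycle is the injective linear map defined by $\CC(\Eu_W)=(-1)^{\dim W}[T^*_W]$. We write $|\CC\varphi|$ for the support of $\CC\varphi$. We use five known facts.

\begin{enumerate}
\item[(C1)] If $\varphi$ is constant on the strata of a Whitney stratification, then $|\CC\varphi|$ lies in the union of their conormal bundles \cite[Section 2]{Sch}. If $W\subset\C^N$ is a locally closed, smooth, irreducible affine variety, then the cycle $(-1)^{\dim W}\CC(1_W)-[T^*_{\overline W}]$ is effective. Indeed, the extension by zero of $\C_W[\dim W]$ is perverse \cite[4.1.3]{BBD}.

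\item[(C2)] If $h:N\to P$ is a proper map of complex manifolds, every covector in $|\CC(h_*1_N)|$ pulls back to zero at some point of $N$ over its base point \cite[5.4.4]{KS}.

\item[(C3)] A closed submanifold $P'\subset P$ is \emph{non-characteristic} for $\varphi$ if no non-zero covector of $|\CC\varphi|$ is conormal to $P'$. In that case $(-1)^{\operatorname{codim}P'}\CC(\varphi|_{P'})$ is obtained by intersecting $\CC\varphi$ with $T^*P|_{P'}$ and pushing forward to $T^*P'$ \cite[Section 3]{Sch}. The intersection is proper and the map is finite on it. So an effective cycle yields an effective cycle, whose support consists of all the restricted covectors.

\item[(C4)] Let $\rho:P\to[0,\eps_0)$ be any real analytic function that is proper on the closed support of $\varphi$. Suppose that the graph of $\partial\rho$ misses $|\CC\varphi|$ over $\{\rho=\eps\}$. Then $\int_{\rho\le\eps}\varphi$ is the intersection number of this graph with $\CC\varphi$ over $\{\rho<\eps\}$, up to a sign depending only on $\dim P$. This is Kashiwara's index theorem \cite[9.5.3]{KS}.

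\item[(C5)] Let $V$ be a vector space, and let $\varphi$ be an algebraically constructible function on $\C^n\times V^*$ that is invariant under the scaling of $V^*$. Its Fourier--Sato transform is the function on $\C^n\times V$ given by
\[
\widehat\varphi(x,c)=\int_{\langle c,\eta\rangle=0}\varphi(x,\eta)-\int_{\langle c,\eta\rangle=1}\varphi(x,\eta).
\]
Up to sign, $\CC\widehat\varphi$ is the image of $\CC\varphi$ under $(x,\eta;\xi,c)\mapsto(x,c;\xi,-\eta)$. See \cite[7.25]{Bry}, \cite[Theorem 3.2]{HK} and \cite[Exercise IX.7]{KS}.
\end{enumerate}

The following standard consequence will take the place of topological triviality.

\begin{lemma}\label{const}
Let $q:P\to Q$ be a holomorphic submersion with $Q$ connected, and let $\varphi$ be constructible on $P$. Let $\rho:P\to[0,\eps_0)$ be real analytic, with $(q,\rho)$ proper on the closed support of $\varphi$, and let $0<\eps<\eps_0$. Suppose that every fiber $P_t$ of $q$ is non-characteristic for $\varphi$. Suppose also that, where $\rho=\eps$, no covector of $|\CC\varphi|$ restricts to $\partial(\rho|_{P_t})$. Then $\int_{P_t\cap\{\rho\le\eps\}}\varphi$ does not depend on $t$.
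\end{lemma}

\begin{proof}
The projection from $T^*P$ to the relative cotangent bundle $T^*(P/Q)$ is finite on $|\CC\varphi|$. Let $C$ be the image of $\CC\varphi$. By (C3), the fiber of $C$ over $t$ is $(-1)^{\dim Q}\CC(\varphi|_{P_t})$. Intersect $C$ with the section $\partial\rho$ over $\{\rho<\eps\}$. The result is a Borel--Moore class of real dimension $2\dim Q$, carried by a set which is proper over $Q$. Its direct image is $l[Q]$ for some integer $l$, and $l$ is the intersection number in every fiber. Now apply (C4).
\end{proof}

\subsection{Toric varieties}

Let $b_1,\dots,b_n$ be distinct non-zero vectors that generate the group $\Z^d$ and span a strongly convex cone $\check\sigma$, with dual cone $\sigma$. Let $S$ be the semigroup they generate. The toric variety $X=\operatorname{Spec}\C[S]$ need not be normal. It is embedded in $\C^n$ by $x_i=x^{b_i}$. Its orbits are
\[
T_\Delta=\{x\in X:\ x_i\ne0\Leftrightarrow b_i\in\Delta\},\qquad\Delta\prec\check\sigma,
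\]
and $T$ denotes the dense one. For non-zero $h\in\C[S]$, put $\Gamma_+(h)=\conv(\supp h)+\check\sigma$. For $u\in\sigma$, let $h^u$ be the sum of the terms of $h$ of lowest $u$-degree.

Fix non-zero $g_1,\dots,g_r,f\in\C[S]$ vanishing at $0$, with $0\le r<d$. Put
\[
g=(g_1,\dots,g_r),\qquad Y=\overline{X^g\cap T},\qquad m=d-r .
\]
Components of $X^g$ that miss $T$ are treated in Corollary \ref{whole}.

\begin{definition}\label{nondeg}
The system $(g,f)$ is \emph{non-degenerate} if, for each integral $u$ in the interior of $\sigma$, both $(g_1^u,\dots,g_r^u)$ and $(g_1^u,\dots,g_r^u,f^u)$ are submersions at all their zeros in $T$.
\end{definition}

The definition in \cite{MTb,DH} asks for this condition, and for the same one on the closure of each orbit on which $f$ does not vanish identically. Generic systems with given supports are non-degenerate.

\subsection{The Cayley cone}

Choose finite sets $A_j\subset S$ such that
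\begin{equation}\label{adm}
\supp g_j\subset A_j\subset\Gamma_+(g_j),\qquad j=1,\dots,r .
\end{equation}
The basic choice is $A_j=\supp g_j$. Put $A_0=\supp f$, identify $\Z^d$ with $\Z^d\times0\subset\Z^d\times\Z^r$, and let
\[
\cA=\bigcup_{j=1}^rA_j\times\{e_j\},\qquad V=\C^{\cA}.
\]
A point $c'\in V$ is the list of coefficients of a system $g_{c'}$. We denote by $c$ the point with $g_c=g$.

Let $R$ be the semigroup generated by $S$ and $\cA$. It generates $\Z^{d+r}$ and spans a strongly convex cone $K$, the \emph{Cayley cone}. The generators $b_i$ and $a\in\cA$ embed the toric variety
\[
Z=\operatorname{Spec}\C[R]
\]
in $\C^n\times V^*$. The ring $\C[R]$ is the multi-Rees algebra of the monomial ideals generated by $A_1,\dots,A_r$.

For a face $F\prec K$, let $M_F$ be the lattice generated by $R\cap F$, and let $\Delta_F=F\cap\R^d$, which is a face of $\check\sigma$. We write $\Eu_Z(F)$ for the value of $\Eu_Z$ on the orbit of $F$. By \cite[Section 4]{MTa}, these integers are given by $\Eu_Z(K)=1$ and
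\begin{equation}\label{MT}
\Eu_Z(F')=\sum_{F\supsetneq F'}(-1)^{\dim F-\dim F'-1}\,[M_F\cap\R F':M_{F'}]\,\mathrm{RSV}(F,F')\,\Eu_Z(F).
\end{equation}
Here, with $p$ the projection along $\R F'$, the number $\mathrm{RSV}(F,F')$ is the volume of $p(F)\setminus\conv\big(p(R\cap F)\setminus0\big)$ in the lattice $p(M_F)$. All volumes are normalized so that a unimodular simplex has volume $1$.

The function $G=f+\sum\lambda_jg_j\in\C[R]$ has Newton polyhedron $\Gamma_+(G)=\conv(A_0\cup\cA)+K$. We put $\vol(\{0\})=1$ and, for $F\ne\{0\}$,
\[
\vol(F)=\sum_\gamma\Vol_{M_F}\conv(\gamma\cup\{0\}),
\]
where $\gamma$ runs over the compact faces of $\Gamma_+(G)\cap F$ of dimension $\dim F-1$.

It remains to say what ``generic'' will mean. Let $w$ be an integral linear form on $\Z^{d+r}$ that is non-negative on $R$ and not identically zero on $S$. For $h\in\Z$, let $L_h\subset\C^{d+r}$ be the span of those $b_i$ and $a\in\cA$ on which $w\le h$. Let $L'_h$ be the span of $L_{h-1}$ and of the $b_i$ with $w(b_i)=h$. Put $\kappa(w)=\sum_h\dim L_h/L'_h$ and
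\[
C_w=\Big\{z\in(\C^*)^{d+r}:\ \sum_{a\in\cA,\ w(a)=h}c_az^a\,a\in L'_h\ \text{ for all }h\Big\}.
\]

\begin{definition}\label{regular}
The system $g$ is \emph{$\cA$-regular} if, for every such $w$, the set $C_w$ is empty or has codimension $\kappa(w)$.
\end{definition}

\begin{lemma}\label{generic}
The $\cA$-regular systems contain a non-empty Zariski open subset of $V$.
\end{lemma}

\begin{proof}
The set $C_w$ and the number $\kappa(w)$ depend only on how $w$ orders the generators of $R$, so there are finitely many cases. For fixed $z$, the definition of $C_w$ imposes $\kappa(w)$ independent linear conditions on $c$. Indeed, different levels $h$ involve different coefficients, and the $a\in\cA$ of level $h$ span $L_h/L'_h$. Hence the pairs $(z,c)$ form an irreducible variety of codimension $\kappa(w)$. Its general fiber over $V$ is empty or has the same codimension.
\end{proof}

\section{The Brasselet number and the Cayley cone}

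\begin{theorem}\label{main}
Let $(g,f)$ be non-degenerate, and let $A_1,\dots,A_r$ satisfy \eqref{adm}. Assume at least one of the following:
\begin{enumerate}
\item[(a)] $g$ is $\cA$-regular, as is the case for generic coefficients;
\item[(b)] the sets $X^g\cap T_\Delta$ form a Whitney stratification near $0$;
\item[(c)] $Y\setminus\{0\}$ is smooth near $0$.
\end{enumerate}
Then
\begin{align}
\B_{f,Y}(0)&=\sum_{F\prec K,\ \Delta_F\ne\{0\}}(-1)^{\dim F-1}\vol(F)\,\Eu_Z(F),\label{Bformula}\\
\Eu_Y(0)&=\sum_{F\prec K,\ \Delta_F=\{0\}}(-1)^{\dim F}\vol(F)\,\Eu_Z(F).\label{Eformula}
\end{align}
Without any of {\rm(a)}, {\rm(b)}, {\rm(c)}, both formulas hold after adding
\[
\sum_D(-1)^{m-\dim D}n_D\,\B_{f,D}(0)\qquad\text{and}\qquad\sum_D(-1)^{m-\dim D}n_D\,\Eu_D(0)
\]
to their respective left-hand sides. Here $D$ runs over finitely many irreducible germs of positive dimension in $\operatorname{Sing}Y$, and the $n_D$ are positive integers. Neither depends on $f$.
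\end{theorem}

The proof uses the universal complete intersection
\[
\cY^\circ=\{(x,c')\in T\times V:\ g_{c'}(x)=0\},\qquad\cY=\overline{\cY^\circ}\subset\C^n\times V .
\]
The variety $\cY^\circ$ is a vector bundle over $T$, so $\cY$ is irreducible. For $c'\in V$ we define a function on $\C^n$ by
\[
E_{c'}(x)=\Eu_{\cY}(x,c').
\]
We first compute $E_{c'}$ and prove the two formulas for it when the coefficients are generic. Then we extend them to every non-degenerate system. Finally we compare $E_c$ with $\Eu_Y$.

\subsection{The universal complete intersection}

For $F\prec K$, let $A_j^F=\{a\in A_j:(a,e_j)\in F\}$ and $J_F=\{j:A_j^F\ne\emptyset\}$. Choose $a_j\in A_j^F$ for each $j\in J_F$. With $M'_F=M_F\cap\Z^d$, we have
\[
M_F=M'_F\oplus\bigoplus_{j\in J_F}\Z\,(a_j,e_j).
\]
So the orbit of $F$ in $Z$ is $T'_F\times(\C^*)^{J_F}$, where $T'_F=\operatorname{Spec}\C[M'_F]$. Its projection to $\C^n$ factors through the natural map $p_F:T'_F\to T_{\Delta_F}$. On this orbit the linear form $c$ equals $\sum_{j\in J_F}\lambda_jg_j^F$, where
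\[
g_j^F=\sum_{a\in A_j^F}c_{(a,e_j)}\,x^{a-a_j}\in\C[M'_F].
\]
Let $U_F\subset T'_F$ be the set where $g_j^F\ne0$ for all $j\in J_F$.

\begin{proposition}\label{fourier}
The function $\Eu_\cY$ is the Fourier--Sato transform of $\Eu_Z$. Consequently, for every $c\in V$ and $x\in T_\Delta$,
\begin{equation}\label{pointwise}
E_c(x)=\sum_{F:\ \Delta_F=\Delta}(-1)^{|J_F|}\,\chi\big(U_F\cap p_F^{-1}(x)\big)\,\Eu_Z(F).
\end{equation}
\end{proposition}

\begin{proof}
The variety $Z$ is invariant under the scaling of $V^*$. Its dense orbit is parametrized by $z=(x,\lambda)\in T\times(\C^*)^r$, with $x_i=z^{b_i}$ and $\eta_a=z^a$. A covector $(\xi,c)$ is conormal to $Z$ at $z$ if and only if
\begin{equation}\label{conormal}
\sum_{i=1}^n\xi_iz^{b_i}\,b_i+\sum_{a\in\cA}c_az^a\,a=0\quad\text{in }\C^{d+r}.
\end{equation}
The last $r$ coordinates of \eqref{conormal} say that $g_c(x)=0$. The first $d$ say that $\xi$ restricts to $-\sum\lambda_j\,d_xg_{j}$ on $T$. Together they say that $(x,c)\in\cY^\circ$ and that $(\xi,-\eta)$ restricts to $-\sum\lambda_j\,dg_{j}$ on $T\times V$, where $g_j$ is now a function of $(x,c)$.

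Such covectors form a dense open subset of $T^*_\cY$. Thus the map in (C5) sends $T^*_Z$ onto $T^*_\cY$, and $\widehat{\Eu_Z}=\pm\Eu_\cY$. Over $T$, the variety $Z$ is a vector bundle, and $c$ annihilates its fiber over $x$ when $(x,c)\in\cY^\circ$. So $\widehat{\Eu_Z}=1$ on $\cY^\circ$, and the sign is $+$.

For complex numbers $(h_j)_{j\in J}$, consider the difference
\[
\chi\Big\{\lambda:\sum\lambda_jh_j=0\Big\}-\chi\Big\{\lambda:\sum\lambda_jh_j=1\Big\}.
\]
If $\lambda$ runs over $\C^J$, it is $1$ when all $h_j$ vanish and $0$ otherwise. By inclusion and exclusion, if $\lambda$ runs over $(\C^*)^J$, it is $(-1)^{|J|}$ when no $h_j$ vanishes and $0$ otherwise. Computing $\widehat{\Eu_Z}$ orbit by orbit now gives \eqref{pointwise}.
\end{proof}

We need the Kouchnirenko--Khovanskii formula \cite{Kou,Kho} in the following form. Let $h_0,\dots,h_l$ be generic Laurent polynomials with given supports on a torus of dimension $k$. Then
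\begin{equation}\label{BKK}
\chi\{h_0\cdots h_l\ne0\}=(-1)^k\Vol_{k+l}\conv\bigcup_{j=0}^l\supp h_j\times\{e_j\}.
\end{equation}
The polytope on the right is the \emph{Cayley polytope} of the supports.

\begin{proposition}\label{volumes}
For generic $c\in V$ and generic $f$ with support $A_0$, the numbers $\psi_f(E_c)$ and $E_c(0)$ are the right-hand sides of \eqref{Bformula} and \eqref{Eformula}.
\end{proposition}

\begin{proof}
Note that $\dim T'_F+|J_F|=\dim F$. Suppose that $\Delta_F=\{0\}$ and $F\neq\{0\}$. The only compact facet of $\Gamma_+(G)\cap F$ is the Cayley polytope $\conv(\cA\cap F)$, which is at lattice distance $1$ from $0$. By \eqref{BKK}, $(-1)^{|J_F|}\chi(U_F)=(-1)^{\dim F}\vol(F)$. This also holds for $F=\{0\}$, so \eqref{pointwise} gives the value of $E_c(0)$.

Now let $\Delta=\Delta_F\ne\{0\}$. By \eqref{pointwise}, it suffices to prove that
\begin{equation}\label{oneface}
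\psi_f(p_{F*}1_{U_F})=(-1)^{\dim T'_F-1}\vol(F).
\end{equation}

Let $\gamma$ be a compact facet of $\Gamma_+(G)\cap F$. Its primitive normal $w\in M_F^*$ is positive on $F\setminus0$. Since $\gamma$ spans $\R F$ linearly, it meets $A_j^F\times\{e_j\}$ for each $j\in J_F$. It also meets $A_0$. Otherwise $w$ would be proportional to the sum of the last $r$ coordinates, which vanishes on $\Delta$. In particular, both sides of \eqref{oneface} vanish if $A_0\cap\Delta=\emptyset$.

Assume that $A_0\cap\Delta\ne\emptyset$. Let $u\in(M'_F)^*$ be positive on $\Delta\setminus0$, and put $d_u=\min u(A_0\cap\Delta)$. There is a unique extension $w$ of $u$ to $M_F$ whose minimum on each $A_j^F\times\{e_j\}$, $j\in J_F$, is $d_u$. It is integral and positive on $F\setminus0$, and it is primitive exactly when $u$ is. The face $\gamma_u$ of $\Gamma_+(G)\cap F$ which it supports is lattice isomorphic to the Cayley polytope of the $u$-minimal parts of $A_0\cap\Delta$ and of the sets $A_j^F-a_j$. By the previous paragraph, every compact facet arises in this way. Hence
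\begin{equation}\label{sumu}
\vol(F)=\sum_{u\text{ primitive}}d_u\Vol_{\dim F-1}(\gamma_u).
\end{equation}

We compute the left-hand side of \eqref{oneface} by A'Campo's method, as in \cite{Var,MTb}. Take a regular fan whose support is the cone dual to $\Delta$ in $(M'_F)^*\otimes\R$, and on whose cones the support functions of $A_0\cap\Delta$ and of the $A_j^F-a_j$ are linear. Every $u$ contributing to \eqref{sumu} spans a ray of this fan. The associated toric manifold contains $T'_F$ and is proper over $\overline{T_\Delta}$. For generic coefficients, its boundary and the closures of $\{f\circ p_F=0\}$ and of the $\{g_j^F=0\}$ form a normal crossing divisor $H$.

By properness, $\psi_f(p_{F*}1_{U_F})$ is the integral, over the fiber above $0$, of the Euler characteristic of the local Milnor fiber of $f$ with $H$ removed. This Euler characteristic is $0$ at points lying on two or more branches of $H$. Any other point above $0$ lies on the boundary divisor of a ray $u$ that is positive on $\Delta\setminus0$, and there it is $d_u$. By \eqref{BKK}, the points of this divisor lying on no other branch of $H$ form a set of Euler characteristic $(-1)^{\dim T'_F-1}\Vol_{\dim F-1}(\gamma_u)$. Together with \eqref{sumu}, this proves \eqref{oneface}.
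\end{proof}

\subsection{Non-degenerate systems}

From now on $(g,f)$ is non-degenerate. Choose a regular subdivision of $\sigma$ on whose cones the following functions are linear: $\min u(A_j)$ for $0\le j\le r$, and $\min\{u(b_i):b_i\notin\Delta\}$ for each proper face $\Delta\prec\check\sigma$. It defines a proper map $\pi:\widetilde X\to X$, which is an isomorphism over $T$.

In a toric chart with coordinates $y$, divide the pullback of each component of $g_{c'}$ by the monomial that generates the pullback of the ideal $(x^a)_{a\in A_j}$. Call the result $\tilde g_{c'}$, and define $\tilde f$ in the same way. The equations $\tilde g_{c'}=0$ define a vector subbundle $\widetilde\cY\subset\widetilde X\times V$, which maps properly onto $\cY$. Let $\widetilde Y_{c'}$ be its fiber over $c'$.

On an orbit above $0$, the functions $\tilde g_j$ and $\tilde f$ are monomial multiples of $g_j^u$ and $f^u$, for some $u$ in the interior of $\sigma$. So non-degeneracy gives the following property at every point of $\widetilde Y_c\cap\pi^{-1}(0)$.
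\begin{enumerate}
\item[$(*)$] Those of the functions $y_1,\dots,y_d,\tilde g_1,\dots,\tilde g_r,\tilde f$ that vanish at the point have independent differentials there.
\end{enumerate}
This is an open condition, and $\pi$ is proper. Hence $(*)$ holds over an open ball $U$ around $0$, for all coefficients $s=(c',f')\in V\times\C^{A_0}$ close to $s_0=(c,f)$. We shrink $U$ whenever needed.

In particular, over $U$ the manifold $\widetilde Y_c$ is transverse to all orbits. So its part in $T$ is dense, and the fiber of $\cY$ over $c$ equals $Y$ in $U$. We also note the following.
\begin{enumerate}
\item[$(**)$] Every covector in $T^*_\cY$ pulls back to zero at some point of $\widetilde\cY$ over its base point.
\end{enumerate}
This is clear over $\cY^\circ$, and it passes to limits by properness.

\begin{proposition}\label{nongeneric}
For every non-degenerate $(g,f)$, the numbers $\psi_f(E_c)$ and $E_c(0)$ are the right-hand sides of \eqref{Bformula} and \eqref{Eformula}.
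\end{proposition}

\begin{proof}
By Proposition \ref{volumes}, it suffices to show that $\psi_{f'}(E_{c'})$ and $E_{c'}(0)$ are constant for $s=(c',f')$ near $s_0$. We extend each monomial to a monomial on $\C^n$, and regard $f'$ as a function of $(x,s)$. Let $\varphi(x,s)=E_{c'}(x)$. This is the Euler obstruction of $\cY\times\C^{A_0}$. By $(**)$, each covector of $|\CC\varphi|$ pulls back to zero at some point of $N=\widetilde\cY\times\C^{A_0}$.

By $(*)$, near each point of $N$ over $(0,s_0)$ there are coordinates $(v_1,\dots,v_m,s)$ on $N$, with $v=0$ at that point, in which
\[
f'=v^\nu\cdot(\text{a unit}),\qquad\rho=|v^\mu|^2\cdot(\text{a positive real analytic function}),
\]
with $\mu,\nu\ne0$. For $\rho$ we have used that the maximal ideal of $0$ becomes principal on $\widetilde X$. The functions
\[
\alpha_i=v_i\,\partial_{v_i}\log f'=\nu_i+O(|v_i|),\qquad\beta_i=v_i\,\partial_{v_i}\log\rho=\mu_i+O(|v_i|)
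\]
are continuous on the chart. Shrink the chart so that $\alpha_i$ has no zeros if $\nu_i>0$, and $\beta_i$ has no zeros if $\mu_i>0$. Choose $\eps_0>0$ and a ball $\Omega$ around $s_0$ such that these charts cover the compact set $N_0=N\cap\{\rho\le\eps_0,\ s\in\overline\Omega\}$. On $N_0$ we have:
\begin{enumerate}
\item[(i)] $d_vf'\ne0$ where $f'\ne0$, and $\partial_v\rho\ne0$ where $\rho\ne0$;
\item[(ii)] for each $\eps\in(0,\eps_0)$ there is $\delta_0>0$ such that $d_vf'$ and $\partial_v\rho$ are independent where $\rho=\eps$ and $0<|f'|<\delta_0$.
\end{enumerate}
Statement (i) is immediate. By compactness, it is enough to check (ii) near a point where $\rho=\eps$ and $f'=0$. At such a point $v_j=0$ for some $j$ with $\nu_j>0$. Then $\mu_j=0$, since $\rho\ne0$. So $\alpha_j\neq0$ and $\beta_j=0$ there. If $\mu_i>0$, the minor $\alpha_j\beta_i-\alpha_i\beta_j$ is therefore non-zero near that point. This proves (ii).

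Fix $\eps\in(0,\eps_0)$. By (i), Lemma \ref{const} applies to $\varphi$ and the projection $\{\rho<\eps_0\}\times\Omega\to\Omega$. So $\int_{B_\eps}E_{c'}$ is constant on $\Omega$.

Next, let $P\subset\{\rho<\eps_0\}\times\Omega$ be the open set where $0<|f'|<\delta_0$ and $d_xf'\ne0$. By (i), the last condition removes no point of the support of $\varphi$. By (i) and (ii), Lemma \ref{const} applies to
\[
(f',s):P\to\{0<|\delta|<\delta_0\}\times\Omega .
\]
So $\int_{B_\eps\cap\{f'=\delta\}}E_{c'}$ does not depend on $(\delta,s)$.

The ball $\Omega$ does not depend on $\eps$. Given $s\in\Omega$, we may therefore take $\eps$, and then $\delta$, small enough for both $s$ and $s_0$. This gives $E_{c'}(0)=E_c(0)$ and $\psi_{f'}(E_{c'})=\psi_f(E_c)$.
\end{proof}

\subsection{The excess components}

By $(*)$, the map $\widetilde\cY\to V$ is a submersion over $U\times\{c\}$. By $(**)$, the slice $U\times\{c\}$ is then non-characteristic for $\Eu_\cY$. By (C3), the cycle $(-1)^m\CC(E_c)$ is effective on $U$, with support
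\[
\Lambda=\{(x,\xi)\in T^*U:\ (x,c;\xi,\eta)\in T^*_\cY\text{ for some }\eta\}.
\]
On $U\cap T$ we have $E_c=1_Y=\Eu_Y$, and $E_c$ vanishes on $U\setminus Y$. Therefore
\begin{equation}\label{excess}
E_c=\Eu_Y+\sum_D(-1)^{m-\dim D}n_D\,\Eu_D\quad\text{on }U,\qquad n_D>0,
\end{equation}
where $D$ runs over the irreducible subvarieties of $U\cap Y\setminus T$ with $T^*_D\subset\Lambda$. We call them the \emph{excess components}. As $\Lambda$ is algebraic, we may assume that there are finitely many, all passing through $0$.

\begin{lemma}\label{lemA}
If $g$ is $\cA$-regular, there are no excess components.
\end{lemma}

\begin{proof}
Since $\dim T^*_D=n$, it suffices to show that the part of $\Lambda$ over $X\setminus T$ has dimension less than $n$. Let $(x,\xi)$ belong to this part. By the curve selection lemma, there is an arc of solutions $(z(t),\xi(t),c(t))$ of \eqref{conormal} such that $\xi(t)\to\xi$, $c(t)\to c$, and $z(t)$ converges in $Z$ to a point over $x$.

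Write $z(t)=t^w(z+O(t))$ with $z\in(\C^*)^{d+r}$. Then $w\ge0$ on $R$. Moreover, $x_i=z^{b_i}$ if $w(b_i)=0$, and $x_i=0$ otherwise. As $x\notin T$, the form $w$ is not identically zero on $S$. Reduce \eqref{conormal} modulo $L_{h-1}$, divide by $t^h$, and let $t\to0$. This gives
\[
\sum_{w(b_i)=h}\xi_iz^{b_i}\,b_i+\sum_{a\in\cA,\ w(a)=h}c_az^a\,a\in L_{h-1}\quad\text{for all }h .
\]

Let $\Xi_w$ be the variety of pairs $(z,\xi)$ satisfying these conditions. It projects to $C_w$. The fibers are affine subspaces of $\C^n$ of codimension $\sum_h\dim L'_h/L_{h-1}=d+r-\kappa(w)$. Regularity therefore gives $\dim\Xi_w\le n$. The action $z\mapsto t^wz$ of $\C^*$ preserves $\Xi_w$, has one-dimensional orbits, and does not change $(x,\xi)$. So the pairs $(x,\xi)$ coming from $\Xi_w$ form a set of dimension at most $n-1$. Only finitely many such sets occur as $w$ varies.
\end{proof}

\begin{lemma}\label{lemB}
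Every excess component lies in $\operatorname{Sing}Y$.
\end{lemma}

\begin{proof}
Let $p\in U$ be a smooth point of $Y$, and let $\ell:\C^n\to\C^m$ be a linear map that is a local isomorphism on $Y$ at $p$. Then $(\ell,\mathrm{id}):\cY\to\C^m\times V$ is a finite branched covering near $(p,c)$. For $p'\in Y\cap T$ near $p$, the point $(\ell(p'),c)$ has a single preimage, at which the map is a local isomorphism. So the covering has degree one. It is an isomorphism because its target is normal. Thus $\cY$ is smooth at $(p,c)$, and $E_c=\Eu_Y$ near $p$.
\end{proof}

\begin{lemma}\label{lemC}
Let $D$ be an excess component, and let $p$ be a general point of $D$, lying in the orbit $T_\Delta$. Then $\dim D<\dim_p(X^g\cap T_\Delta)$. In particular, $D\ne\{0\}$.
\end{lemma}

\begin{proof}
Let $I=\{j\geq1:A_j\cap\Delta\ne\emptyset\}$. The $g_j$ with $j\notin I$ vanish on $T_\Delta$. Take a point of $\widetilde Y_c$ over $p$. It lies in an orbit that maps onto $T_\Delta$. For $j\in I$, the function $g_j\circ\pi$ is a unit times $\tilde g_j$ at that point. By $(*)$, the functions $g_j|_{T_\Delta}$ with $j\in I$ have independent differentials at $p$. So $X^g\cap T_\Delta$ is smooth at $p$.

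Suppose that the inequality fails. Then $D=X^g\cap T_\Delta$ near $p$. By Sard's theorem we may assume that $p$ is a regular value of $\widetilde Y_c\cap O\to D$, for every orbit $O\subset\widetilde X$ over $T_\Delta$.

Write $x=(x',x'')$, where $x''=(x_i)_{b_i\notin\Delta}$. Near $p$, the variety $X$ lies in the manifold $\{x:(x',0)\in T_\Delta\}$. Choose linear functions $t=(t_1,\dots,t_k)$ of $x'$ that are coordinates on $D$ at $p$. For $c'$ near $c$, the set
\[
W_{c'}=\{x:\ (x',0)\in T_\Delta,\ g_{c',j}(x)=0\text{ for }j\in I\}
\]
is a manifold near $p$. It has coordinates $(t,x'')$, depends holomorphically on $c'$, and contains the zeros of $g_{c'}$ in $X$ near $p$.

The ideal $(x'')$ becomes principal on $\widetilde X$. So a linear form $\theta\cdot x''$ pulls back in each chart to $y^\mu H_\theta$, where the functions $H_\theta$ have no common zero. By Bertini's theorem we can fix $\theta$ so that $H_\theta$ has only regular zeros on each of the manifolds $\widetilde Y_c\cap O\cap\pi^{-1}(p)$.

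The covector $\xi=\theta\cdot dx''$ at $p$ belongs to $T^*_D\subset\Lambda$. Hence there are sequences $c_l\to c$, $p_l\to p$ and $\xi_l\to\xi$, where $p_l\in T$ and $\xi_l$ is conormal to $T\cap\{g_{c_l}=0\}$ at $p_l$. The restriction of $\xi_l$ to $W_{c_l}$ has the form $\theta'_l\cdot dt+\theta_l\cdot dx''$, with $\theta_l\to\theta$. So $p_l$ is a critical point of $y^\mu H_{\theta_l}$ on a fiber of $t$ in $\widetilde Y_{c_l}$.

After passing to a subsequence, $p_l$ converges in $\widetilde X$ to a point $\tilde p\in\widetilde Y_c\cap\pi^{-1}(p)$. Consider the functions $t$, the $y_i$ that vanish at $\tilde p$, and $H_\theta$ if it vanishes at $\tilde p$. By $(*)$ and the choices of $p$ and $\theta$, they are part of a coordinate system on $\widetilde Y_c$ at $\tilde p$. This remains true, on a fixed neighborhood of $\tilde p$, for parameters near $(c,\theta)$.

In these coordinates, $y^\mu H_{\theta_l}$ is a fixed monomial not involving $t$, multiplied by a unit that depends holomorphically on the parameters. The monomial contains some $y_i$ vanishing at $\tilde p$, because $x''(p)=0$. Where $y^\mu H_{\theta_l}\ne0$, its derivative with respect to this $y_i$ is non-zero near $\tilde p$. Where $y^\mu\ne0$ and $H_{\theta_l}=0$, its derivative with respect to the coordinate $H_{\theta_l}$ is non-zero. Since $y^\mu(p_l)\neq0$, the point $p_l$ is not critical for large $l$. This is a contradiction.
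\end{proof}

\begin{lemma}\label{lemD}
If the sets $X^g\cap T_\Delta$ form a Whitney stratification in $U$, there are no excess components.
\end{lemma}

\begin{proof}
The function $1_{\cY^\circ}$ is an alternating sum of the direct images of the indicator functions of the manifolds $\widetilde\cY\cap(\overline O\times V)$, where $O$ runs over the orbits of $\widetilde X$. By $(*)$, these manifolds are submersive over $V$ above $U\times\{c\}$. By (C2), the slice $U\times\{c\}$ is non-characteristic for $1_{\cY^\circ}$.

The variety $\cY^\circ$ is smooth and affine. By (C1), the cycle $(-1)^{\dim\cY}\CC(1_{\cY^\circ})$ is effective and contains $T^*_\cY$. No cancellation can occur in (C3), and so
\[
\Lambda\subset|\CC(1_{X^g\cap T})| .
\]
By (C1) again, the right-hand side lies in the union of the conormal bundles of the sets $X^g\cap T_\Delta$. So at a general point $p\in T_\Delta$ of an excess component $D$, every covector conormal to $D$ would be conormal to $X^g\cap T_\Delta$. This contradicts Lemma \ref{lemC}.
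\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\psi_f$ to \eqref{excess}, and evaluate \eqref{excess} at $0$. Proposition \ref{nongeneric} gives the two formulas with their correction terms. The excess components have positive dimension and lie in $\operatorname{Sing}Y$, by Lemmas \ref{lemB} and \ref{lemC}. Hence there are none in case (c). There are none in cases (a) and (b), by Lemmas \ref{lemA} and \ref{lemD}.
\end{proof}

We now pass from $Y$ to the whole of $X^g$. For $\Delta\prec\check\sigma$, let $g_\Delta$ be the system of those restrictions $g_j|_{\overline{T_\Delta}}$ which are not identically zero. Let $r_\Delta$ be their number, and put $Y_\Delta=\overline{X^g\cap T_\Delta}$.

\begin{corollary}\label{whole}
Suppose that $(X^g,0)$ has pure dimension $m$, and that $(g_\Delta,f)$ is non-degenerate on $\overline{T_\Delta}$ for every $\Delta$ meeting $A_0$. Then
\[
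\B_{f,X^g}(0)=\sum_{\Delta\cap A_0\ne\emptyset,\ \dim\Delta-r_\Delta=m}\B_{f,Y_\Delta}(0).
\]
If $g$ has generic coefficients, or if it satisfies {\rm(b)}, each term is given by \eqref{Bformula} for the toric variety $\overline{T_\Delta}$. In particular, this holds under the hypotheses of Theorem \ref{DH}.
\end{corollary}

\begin{proof}
The Euler obstruction is additive over irreducible components. A component lying in $\overline{T_\Delta}$ with $\Delta\cap A_0=\emptyset$ misses the Milnor fiber of $f$. For the other faces, $(*)$ shows that near $0$ the set $X^g\cap T_\Delta$ is empty or smooth of dimension $\dim\Delta-r_\Delta$. This gives the sum. Both genericity and (b) pass from $g$ to $g_\Delta$.
\end{proof}

\section{The local Euler obstruction and families}

The proof of Theorem \ref{main} determines $\Eu_Y$ at every point near the origin. The next statement involves only $g$, since in Definition \ref{nondeg} one may take $f$ to be a monomial.

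\begin{corollary}\label{function}
Under any of the hypotheses {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{main}, for $x\in T_\Delta$ near $0$,
\[
\Eu_Y(x)=\sum_{F:\ \Delta_F=\Delta}(-1)^{|J_F|}\,\chi\big(U_F\cap p_F^{-1}(x)\big)\,\Eu_Z(F).
\]
\end{corollary}

\begin{proof}
In these cases $E_c=\Eu_Y$ on $U$, so this is \eqref{pointwise}.
\end{proof}

\begin{corollary}
Under the same hypotheses, suppose that $f$ has a stratified isolated critical point on $Y$ at $0$. Then
\[
\Eu_{f,Y}(0)=\sum_{F\prec K}(-1)^{\dim F}\vol(F)\,\Eu_Z(F).
\]
This sum, multiplied by $(-1)^m$, is the number of Morse points on $Y_{\rm reg}$ of a stratified morsification of $f$.
\end{corollary}

\begin{proof}
Subtract \eqref{Bformula} from \eqref{Eformula}, and apply \cite{BMPS} and \cite{STV}.
\end{proof}

\begin{corollary}\label{invariance}
Let $(g,f)$ and $(g',f')$ be non-degenerate systems on $X$, with $\Gamma_+(f)=\Gamma_+(f')$ and $\Gamma_+(g_j)=\Gamma_+(g'_j)$ for all $j$. Let $Y$ and $Y'$ be the associated varieties. Assume one of the following:
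\begin{enumerate}
\item each of $g$ and $g'$ satisfies {\rm(b)} or {\rm(c)};
\item each of $g$ and $g'$ is regular for its own supports, and $\supp g_j$ and $\supp g'_j$ generate the same monomial ideal for every $j$.
\end{enumerate}
Then $\B_{f,Y}(0)=\B_{f',Y'}(0)$ and $\Eu_Y(0)=\Eu_{Y'}(0)$.
\end{corollary}

\begin{proof}
The right-hand sides of \eqref{Bformula} and \eqref{Eformula} depend only on $R$ and $\Gamma_+(G)$. In case (1), take $A_j=\supp g_j\cup\supp g'_j$ for both systems. In case (2), the two sets of supports give the same $R$ and the same $\Gamma_+(G)$.
\end{proof}

Thus both invariants are constant in every non-degenerate family with constant Newton polyhedra whose members satisfy (b) or (c). The invariance results of \cite[Sections 3 and 4]{DH} restrict the deformation terms. When $g$ varies, they also require a prepolar function or a linear form that is generic for the whole family. None of this is needed in Corollary \ref{invariance}.

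\section{Examples}

The first example is generic, but is not covered by Theorem \ref{DH}.

\begin{example}\label{ex1}
Let $X=\C^2_x\times\C^2_y$, and let $g$ be a generic form of bidegree $(p,q)$, with $p,q\ge2$. Then $Y=X^g$ is singular along two planes, and $A_1$ is the set of lattice points of a $p\times q$ rectangle.

The ring $\C[R]$ is the Rees algebra of $(x_1,x_2)^p(y_1,y_2)^q$. The blow-up of this ideal is smooth, so $\Eu_Z(F)=1$ whenever $F$ meets $\cA$. Now let $F=\Delta_F$ be a non-zero face of the $x$-quadrant or of the $y$-quadrant. Along the orbit of $F$, the variety $Z$ is locally the product of $\C^2$ and a cone over a smooth rational normal surface scroll. The scroll has Euler characteristic $4$, and its hyperplane section has Euler characteristic $2$. So $\Eu_Z(F)=2$, by Theorem \ref{BLS}.

For $y\in(\C^*)^2$, Corollary \ref{function} now gives
\[
\Eu_Y(0,y)=2-\chi\{x\in\mathbb P^1:g(x,y)\ne0\},
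\]
which is the number of distinct roots of $g(\cdot,y)$. This number is $p$ for general $y$, and it drops on the lines where the discriminant vanishes. So $\Eu_Y$ is not constant on the orbit $\{0\}\times(\C^*)^2\subset Y$, and (b) fails.

Take $f=x_1^k+x_2^k$. The support of $G$ lies in the hyperplane $\deg_y=q\deg_\lambda$. Hence $\vol(F)=0$ unless $\Delta_F$ lies in the $x$-quadrant. The faces contributing to \eqref{Bformula} are the following.
\[
\begin{array}{llcccc}
\Delta_F&\conv(F\cap\cA)&\text{number}&\dim F&\vol(F)&\Eu_Z(F)\\ \hline
\text{ray}&\text{empty}&2&1&k&2\\
\text{quadrant}&\text{empty}&1&2&k^2&2\\
\text{ray}&\text{vertex}&4&2&k&1\\
\text{ray}&\text{edge}&2&3&kq&1\\
\text{quadrant}&\text{edge}&2&3&k(k+p)&1\\
\text{quadrant}&\text{rectangle}&1&4&kq(k+2p)&1
\end{array}
\]
Therefore
\[
\B_{f,Y}(0)=k\,(2p+2q-2pq-kq).
\]
\end{example}

The second example shows that Theorem \ref{main} must involve the supports, and that it needs some hypothesis beyond non-degeneracy.

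\begin{example}\label{ex2}
On $X=\C^4$, for $s,t\in\C$, consider
\[
g_1=x_2^2-x_1^3+s\,x_1^2x_2,\qquad g_2=x_2^2x_3-x_1^3x_4+t\,x_1^2x_2x_3,\qquad f=x_3 .
\]
For a positive weight $u$, the polynomial $g_1^u$ has zeros in $T$ only if it is $x_2^2-x_1^3$. In that case $g_2^u$ is a monomial or $x_2^2x_3-x_1^3x_4$. So $(g,f)$ is non-degenerate for all $s$ and $t$.

With $\tau=x_2/x_1$, the germ $(Y,0)$ is parametrized homeomorphically by
\[
(\tau,x_3)\mapsto\Big(\frac{\tau^2}{1-s\tau},\ \frac{\tau^3}{1-s\tau},\ x_3,\ x_3+(t-s)\tau x_3\Big).
\]
The Milnor fiber of $f$ on $Y$ is thus a topological disc. If $s\ne t$, the map is an embedding away from $0$, so $\B_{f,Y}(0)=1$. If $s=t$, then $Y$ is the product of a cusp and a line, so $\B_{f,Y}(0)=2$.

The systems with $(s,t)=(0,0)$ and $(s,t)=(1,0)$ have the same Newton polyhedra. Each is regular for its own supports. Indeed, in both cases the vectors of $\cA$ are linearly independent. So the action of $(\C^*)^6$ on $V$, which preserves regularity, has a dense orbit through $c$, and Lemma \ref{generic} applies. Hence the Newton polyhedra do not determine the Brasselet number, even for generic coefficients on given supports.

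The systems with $(s,t)=(1,1)$ and $(s,t)=(1,2)$ have the same supports, and their Brasselet numbers are $2$ and $1$. Hence no formula in terms of the supports is valid for all non-degenerate systems. The second system satisfies (c), so the right-hand side of \eqref{Bformula} is $1$. For the first, the correction term is therefore $-1$, and it comes from the singular line of $Y$.
\end{example}

\end{document}
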